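\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Proj}{\operatorname{Proj}^1}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\db}{\bar\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathbb C}
\newcommand{\Ptwo}{\ensuremath{(\overline{\mathrm P}_2)}}
\newcommand{\wQL}{\ensuremath{\mathrm{(wQ)_{LF}}}}
\newcommand{\TL}{\ensuremath{\mathrm{(T)_{LF}}}}

\begin{document}

\title{Weighted PLB- and LF-spaces of holomorphic functions\\ on pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A double sequence of weights defines a PLB-space and an LF-space of holomorphic functions. We consider plurisubharmonic growth conditions on an arbitrary pseudoconvex domain, with no symmetry, under the usual stability assumptions of $L^2$-theory. We show that $\Proj$ vanishes if and only if the weights satisfy Vogt's condition (wQ) and a plurisubharmonic domination property, which cannot be omitted. For growth conditions attained by the functions of the space we also solve the projective description problem: the LF-space equals its projective hull if and only if the corresponding LF-space of continuous functions is complete. Finally, we determine when the two limits commute.
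\end{abstract}

\section{Introduction}

Let $\A=(a_{N,n})$ be a double sequence of weights on a domain $G\subseteq\C^d$. The corresponding Banach spaces of holomorphic functions give rise to a PLB-space $AH(G)$ and, if the limits are taken in the other order, to an LF-space $\V H(G)$. One would like to decide from the weights whether $\Proj$ vanishes on the spectrum defining $AH(G)$, whether $\V H(G)$ can be described by weighted sup-seminorms, and whether the two spaces agree. We give necessary and sufficient conditions for all three properties.

For continuous functions these questions were treated by Bierstedt, Bonet \cite{BB94} and by Agethen, Bierstedt, Bonet \cite{ABB}, using the conditions (Q) and (wQ) of Vogt \cite{V}. Wegner \cite{Weg} began the study of $AH(G)$. He obtained necessary conditions on balanced domains, and sufficient conditions for certain radial weights on the unit disc (see also \cite{Weg2}). Under the additional condition $(\Sigma)$ he arrived at characterizations for these weights. The obstacle to more general results, as he pointed out, is the lack of a general method for decomposing holomorphic functions.

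The second question originates in the analytically uniform spaces of Ehrenpreis \cite{E70}. Since Bierstedt, Meise, Summers \cite{BMS} it has been known as the projective description problem; see the survey \cite{B}. Positive results are due, among others, to Taylor \cite{T}, Berenstein, Dostal \cite{BD} and Bierstedt, Bonet \cite{BB03}. The answer is negative for the Fourier--Laplace transforms of analytic functionals on $\mathbb R^d$ (Ehrenpreis \cite{E60}) and of functionals on Roumieu classes (Bonet, Meise \cite{BM01,BM04}). For analytic functionals on locally closed convex sets, Bonet, Meise, Melikhov \cite{BMM03,BMM05} found a geometric criterion. We know of no earlier criterion for general weights.

In Section 2 we fix our assumptions. They are those which allow one to pass between sup-norms and $L^2$-norms, and they include a quantitative form of $(\Sigma)$. In particular, the results of \cite{Weg} on spaces which are not Schwartz spaces are not covered. In Sections 3 and 4 we prove the first main result, Theorem \ref{PLB}: $\Proj$ vanishes if and only if (wQ) holds and every function which obeys the growth conditions has a plurisubharmonic majorant which obeys them too. Section 5 contains the second main result, Theorem \ref{LF}: projective description holds if and only if the weights satisfy the pointwise condition (wQ) for LF-spaces. In Section 6 we deduce that the limits commute exactly under the pointwise conditions (B) and (wQ). The examples of Section 7 show that the counterexamples of Ehrenpreis and Bonet, Meise are instances of a general fact, and that (Q) alone does not make $AH(G)$ barrelled.

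Our sufficiency proofs combine a partition of unity with H\"ormander's estimates. This method is classical, cf.~\cite{T}. The connection between the $\db$-equation, subharmonic majorants and approximation in weighted Fr\'echet spaces goes back to Epifanov \cite{Ep90,Ep92} in one variable; see Polyakova \cite{P} for several variables and Debrouwere, Van Boxstael, Vindas \cite{DVV} for related recent work. The main new point is necessity. We take functions of different growth which have the same value at a point $z$. We divide their differences by $\zeta-z$ with Skoda's theorem, decompose the quotients using the functional analytic hypothesis, and multiply back. The value at $z$ is unaffected, and so the hypothesis turns into a pointwise estimate for the weights.

Our reference for projective and inductive spectra is Wengenroth \cite{W}.

\section{Notation and preliminary results}

Let $G\subseteq\C^d$ be a domain. We write co for the topology of compact convergence on $H(G)$. The constant $-\infty$ counts as plurisubharmonic (psh). The weights $a_{N,n}$ are strictly positive and continuous, and $a_{N,n+1}\le a_{N,n}\le a_{N+1,n}$. We work with
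\[
\varphi_{N,n}:=\log(1/a_{N,n}),
\]
which increases in $n$ and decreases in $N$. For $\alpha\colon G\to[-\infty,\infty]$ put
\[
B(\alpha):=\{f\in H(G)\,;\ |f|\le e^\alpha\}.
\]
If $\alpha$ is real and continuous, then $B(\alpha)$ is co-compact and is the unit ball of a Banach space $H(\alpha)$. We put $B_{N,n}:=B(\varphi_{N,n})$ and
\begin{align*}
X_N&:=\ind_nH(\varphi_{N,n}), & AH(G)&:=\proj_NX_N,\\
E_n&:=\proj_NH(\varphi_{N,n}), & \V H(G)&:=\ind_nE_n.
\end{align*}
The spaces $X_N$, and hence $AH(G)$, are complete \cite{BMS}. The spectrum $(X_N)_N$ is denoted by $\A H$. The equation $\Proj\A H=0$ means that for every $(f_N)\in\prod X_N$ there is $(h_N)\in\prod X_N$ with $f_N=h_{N+1}-h_N$. The spaces $AC(G)$ and $\V C(G)$ of continuous functions are defined in the same way.

We call a spectrum \emph{reduced} (strongly reduced in \cite{W}) if for each $N$ some $X_M$ lies in the closure of the projective limit in $X_N$. We need the following known facts.

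\begin{thm}\label{known}
Let $(X_N)$ be any decreasing sequence of Hausdorff LB-spaces with continuous inclusions. Let $X$ be its projective limit and let $B_{N,n}$ be the unit balls of the steps of $X_N$.
\begin{itemize}
\item[(1)] If $\Proj=0$, then $X$ is ultrabornological, and for each $N$ there are $M\ge N$ and $n$ with $X_M\subseteq X+\varepsilon B_{N,n}$ for all $\varepsilon>0$ \textup{\cite[3.3.4 and 3.2.9]{W}}.
\item[(2)] We have $\Proj=0$ whenever the following condition holds \textup{\cite{BV,FW}}:
\[
\Ptwo\qquad\forall N\ \exists M,n\ \forall K,m,\varepsilon>0\ \exists k,S\colon\quad B_{M,m}\subseteq\varepsilon B_{N,n}+SB_{K,k}.
\]
\item[(3)] If the $X_N$ are LS-spaces, the spectrum is reduced and $X$ is barrelled, then $\Proj=0$ \textup{\cite[3.3.10]{W}}.
\end{itemize}
\end{thm}

In our notation, Vogt's condition for PLB-spaces, its counterpart for LF-spaces, and condition (B) of \cite{ABB,Weg} read as follows.
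\begin{align*}
\text{(wQ)}\quad&\forall N\ \exists M,n\ \forall K,m\ \exists k,C\colon\quad \varphi_{M,m}\le\max(\varphi_{N,n},\varphi_{K,k})+C,\\
\wQL\quad&\forall n\ \exists m,N\ \forall k,M\ \exists K,C\colon\quad \min(\varphi_{N,n},\varphi_{K,k})\le\varphi_{M,m}+C,\\
\text{(B)}\quad&\forall (n(N))_N\ \exists m\ \forall M\ \exists L,C\colon\quad \min_{N\le L}\varphi_{N,n(N)}\le\varphi_{M,m}+C.
\end{align*}
By Bierstedt, Bonet \cite{BB94}, \wQL{} holds if and only if $\V C(G)$ is complete. We put
\[
\Psi_N:=\{\varphi_{N,n}+t\,;\ n\in\mathbb N,\ t\in\mathbb R\},\qquad
\Phi_n:=\{\varphi_{N,n}+t\,;\ N\in\mathbb N,\ t\in\mathbb R\}.
\]
A function $u\colon G\to[-\infty,\infty[$ is \emph{admissible} if it has a majorant in each $\Psi_N$. The domination property is
\[
\text{(P)}\qquad\text{every admissible function has an admissible psh majorant.}
\]
Explicitly, for all $(n(N),t_N)_N$ there are $(m(N),s_N)_N$ and a psh function $\psi$ with
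\[
\inf_N(\varphi_{N,n(N)}+t_N)\le\psi\le\inf_N(\varphi_{N,m(N)}+s_N).
\]

A \emph{gauge} on $G$ is a continuous function $\rho$ with $0<\rho(z)\le(1+|z|)^{-1}$ such that $p:=-\log\rho$ is psh, the closed ball $D(z)$ with centre $z$ and radius $\rho(z)$ lies in $G$, and $\rho(z)/2\le\rho\le2\rho(z)$ on $D(z)$. The sets $\{p\le t\}$ are then compact, so $G$ is pseudoconvex. Conversely, every pseudoconvex domain has the gauges
\[
\rho(z)=\tfrac1{2s}\min\big(\operatorname{dist}(z,\C^d\setminus G),(1+|z|)^{-1}\big)^s,\qquad s\ge1.
\]
From now on $G$ is pseudoconvex and a gauge is fixed. Our stability assumptions for the two kinds of limits are
\begin{align*}
\text{(T)}\quad&\forall N\ \exists M\ \forall m\ \exists n,C\ \forall z\colon\quad \sup_{D(z)}\varphi_{M,m}+p(z)\le\varphi_{N,n}(z)+C,\\
\TL\quad&\forall n\ \exists m\ \forall N\ \exists M,C\ \forall z\colon\quad \sup_{D(z)}\varphi_{M,n}+p(z)\le\varphi_{N,m}(z)+C.
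\end{align*}
Condition (T) implies $(\Sigma)$. Hence O- and o-growth conditions give equivalent spectra \cite[6.1]{Weg}, and we need not distinguish between them.

We write $C_d$ for constants depending only on $d$, and $D'(z)$ for the closed ball with centre $z$ and radius $\rho(z)/4$. The definition of a gauge gives
\begin{equation}\label{geo}
D'(z)\subseteq D(\zeta)\ \text{ if }\zeta\in D'(z),\qquad
|\zeta-z|\le\frac1{\rho(\zeta)\rho(z)},\qquad \int_G\rho^{2d+1}\le C_d.
\end{equation}
By \cite[1.4.10]{H2} there are a locally finite family of balls $D'(z_i)$ and a smooth partition of unity $(\eta_i)$ with $\eta_i\ge0$, $\operatorname{supp}\eta_i\subseteq D'(z_i)$ and $\sum_i|\nabla\eta_i|\le C_d/\rho$. For $\alpha$ locally bounded above we define
\[
\alpha^\sharp(z):=\sup_{D(z)}\alpha+(3d+2)p(z)+c.
\]
Here $c=c(d)$ is so large that $e^c$ exceeds $2d$ and the finitely many constants $C_d$ occurring below. If $\alpha,\beta$ are continuous and $\alpha^\sharp\le\beta$, then $e^{\alpha-\beta}$ vanishes at infinity. Hence $H(\beta)$ induces co on $B(\alpha)$, and $B(\alpha)$ is compact in $H(\beta)$.

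We use two $L^2$-theorems, both valid for every psh function $\phi\not\equiv-\infty$ on $G$. By H\"ormander \cite[4.4.2]{H1}, a $\db$-closed $(0,1)$-form $\omega$ can be written as $\db u$ with
\[
\int_G|u|^2e^{-\phi}\rho^4\le\int_G|\omega|^2e^{-\phi},
\]
provided that the right side is finite. If $\omega$ is smooth, so is $u$. By Skoda \cite[Th\'eor\`eme 1]{S}, given $z\in G$, a function $f\in H(G)$ can be written as $\sum_{l=1}^d(\zeta_l-z_l)g_l(\zeta)$ with $g_l\in H(G)$ and
\[
\int_G\frac{|g|^2e^{-\phi}}{|\zeta-z|^{2d-1}}\le(2d-1)\int_G\frac{|f|^2e^{-\phi}}{|\zeta-z|^{2d+1}},
\]
again provided that the right side is finite. (Skoda's parameters are $q=d-1$ and $\alpha=(2d-1)/(2d-2)$; the case $d=1$ is trivial.)

To return to sup-norms we use the local estimate \cite[15.1.8]{H2}
\[
|u(z)|\le C_d\Big(\rho(z)^{-d}\|u\|_{L^2(D(z))}+\rho(z)\sup_{D(z)}|\db u|\Big).
\]
It shows that, for smooth $u$,
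\begin{equation}\label{sup}
|\db u|\le e^\gamma\ \text{ and }\ \int_G|u|^2e^{-2\gamma}\rho^{4d+4}\le C_d\quad\text{imply}\quad|u|\le e^{\gamma^\sharp}.
\end{equation}
The next three lemmas are standard consequences of these estimates.

\begin{lem}\label{dbar}
Let $\gamma$ be psh and let $\omega$ be a smooth $\db$-closed $(0,1)$-form with $|\omega|\le e^\gamma$. Then $\omega=\db u$ for a smooth $u$ with $|u|\le e^{\gamma^\sharp}$.
\end{lem}
\begin{proof}
If $\gamma\equiv-\infty$, take $u=0$. Otherwise apply H\"ormander's theorem with $\phi=2\gamma+(2d+1)p$, and then \eqref{sup}.
\end{proof}

\begin{lem}\label{peak}
Let $\gamma$ be psh, $\alpha^\sharp\le\gamma$, $z\in G$ and $0\le b\le e^{\alpha(z)}$. Then there is $f\in B(\gamma^\sharp)$ with $f(z)=b$.
\end{lem}
\begin{proof}
We may assume $b>0$. Let $0\le\eta\le1$ be smooth, supported in $D'(z)$ and equal to $1$ on the concentric ball of half the radius, with $|\nabla\eta|\le C_d/\rho(z)$. On $D'(z)$ we have $be^{-\gamma}\le C_d\rho(z)^{d+1}$. H\"ormander's theorem with $\phi=2\gamma+2d\log|\zeta-z|$ gives $u$ with $\db u=b\,\db\eta$ and
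\[
\int_G|u|^2e^{-2\gamma}|\zeta-z|^{-2d}\rho^4\le C_d\rho(z)^{2d}.
\]
This forces $u(z)=0$. By \eqref{geo}, the holomorphic function $f=b\eta-u$ satisfies $\int_G|f|^2e^{-2\gamma}\rho^{2d+4}\le C_d$. Now apply \eqref{sup}.
\end{proof}

\begin{lem}\label{div}
Let $\gamma$ be psh, $f\in B(\gamma)$ and $f(z)=0$. Assume that $\sup_{D'(z)}|f|\le e^{\gamma(\zeta)}$ for all $\zeta\in D'(z)$. Then
\[
\rho(z)^{2d}f=\sum_{l=1}^d(\zeta_l-z_l)g_l\qquad\text{with }g_l\in B(\gamma^\sharp).
\]
Both estimates required of $f$ hold if $f\in B(\alpha)$ and $\alpha^\sharp\le\gamma$.
\end{lem}
\begin{proof}
We may assume $f\ne0$. The Schwarz lemma gives $|f|e^{-\gamma}\le4|\zeta-z|/\rho(z)$ on $D'(z)$. Put $\phi=2\gamma+(2d+1)p$. Integrating over $D'(z)$ and its complement separately, we get
\[
\int_G|f|^2e^{-\phi}|\zeta-z|^{-2d-1}\le C_d\rho(z)^{-2d-1}.
\]
We apply Skoda's theorem to $\rho(z)^{2d}f$. By \eqref{geo} the resulting functions satisfy $\int_G|g|^2e^{-2\gamma}\rho^{4d}\le C_d$, and \eqref{sup} applies. The last assertion follows from \eqref{geo}.
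\end{proof}

\section{Necessary conditions for the vanishing of $\Proj$}

In this section and the next, the $\varphi_{N,n}$ are psh and (T) holds. Passing to a subsequence in $N$ changes none of the properties under consideration, cf.~\cite[3.1.7]{W}. After iterating (T) we may therefore assume:
\begin{equation}\label{shift}
\text{for each }\alpha\in\Psi_{N+1}\text{ there is }\beta\in\Psi_N\text{ with }\alpha^\sharp\le\beta.
\end{equation}
In particular, $u^\sharp$ is admissible whenever $u$ is. We say that a family of holomorphic functions is \emph{bounded at level $N$} if it lies in $B(\alpha)$ for some $\alpha\in\Psi_N$. The first step is a familiar category argument.

\begin{lem}\label{baire}
If $\Proj\A H=0$, then \Ptwo{} holds.
\end{lem}
\begin{proof}
Given $N$, choose $M$ and $n$ as in \ref{known}.(1). Let $\alpha\in\Psi_{M+1}$, $K$ and $\varepsilon>0$ be given, and choose $\beta\in\Psi_M$ with $\alpha^\sharp\le\beta$. The sets $A_k=\varepsilon B_{N,n}+kB_{K,k}$ are absolutely convex and co-compact, they increase, and they cover $H(\beta)$. By Baire's theorem one of them contains a 0-neighborhood of $H(\beta)$. Finitely many translates of this neighborhood cover the compact set $B(\alpha)$. Hence $B(\alpha)\subseteq2A_k$ for large $k$, which gives \Ptwo{} with $M+1$ in place of $M$.
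\end{proof}

\begin{prop}\label{nec}
Assume \Ptwo. Then $\A$ satisfies \textup{(wQ)} and \textup{(P)}. More precisely, for every admissible $u$ there is a family $(F_z)_{z\in G}$, bounded at every level, such that
\[
F_z(z)=\rho(z)^{2d+1}e^{u(z)}\qquad\text{for all }z\in G.
\]
\end{prop}
\begin{proof}
Given $N$, take $M$ and $n$ from \Ptwo. By \eqref{shift} and \ref{peak}, for each $m$ there is a family $(f_z)$, bounded at level $M$, with $f_z(z)=e^{\varphi_{M+2,m}(z)}$. Decomposing $f_z$ according to \Ptwo{} and evaluating at $z$ yields (wQ).

Now let $u$ be admissible. It has a majorant in $\Psi_{N+4}$, so \ref{peak} provides for each $N$ a family $(f_{z,N})_z$, bounded at level $N+2$, with $f_{z,N}(z)=e^{u(z)}$. The differences $f_{z,N+1}-f_{z,N}$ are bounded at level $N+2$ and vanish at $z$. By \ref{div} and \eqref{shift},
\[
\rho(z)^{2d}(f_{z,N+1}-f_{z,N})=\sum_{l=1}^d(\zeta_l-z_l)g_{z,l,N},
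\]
where $(g_{z,l,N})_{z,l}$ is bounded at level $N$.

Put $I=G\times\{1,\dots,d\}$ and consider the LB-spaces $\ind_n\ell^\infty(I,H(\varphi_{N,n}))$. Their steps have the unit balls $(B_{N,n})^I$, which inherit \Ptwo. By \ref{known}.(2) there are families $(y_{z,l,N})_{z,l}$, bounded at level $N$, with $g_{z,l,N}=y_{z,l,N+1}-y_{z,l,N}$. Consequently
\[
F_z:=\rho(z)^{2d+1}f_{z,N}-\rho(z)\sum_{l=1}^d(\zeta_l-z_l)y_{z,l,N}
\]
does not depend on $N$. It has the required value at $z$. Since $\rho(z)|\zeta-z|\le e^{p(\zeta)}$, the family $(F_z)$ is bounded at level $N-1$ for every $N\ge2$.

Finally, $\sup_z|F_z|$ is continuous by Montel's theorem. Therefore $\log\sup_z|F_z|+(2d+1)p$ is an admissible psh majorant of $u$.
\end{proof}

\section{Sufficient conditions and the characterization}

We consider the following solvability property.
\begin{itemize}
\item[(D)] Every smooth $\db$-closed $(0,1)$-form with coefficients in $AC(G)$ equals $\db v$ for a smooth $v\in AC(G)$.
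\end{itemize}
By \ref{dbar}, (P) implies (D).

\begin{prop}\label{suf}
If \textup{(wQ)} and \textup{(D)} hold, then $\Proj\A H=0$.
\end{prop}
\begin{proof}
As in \cite[5.2]{BB94}, we first improve (wQ) to (Q). Given $N$, let $M,n'$ be chosen for $N+1$ according to (wQ). Choose $n$ such that $\varphi_{N+1,n'}+p-\varphi_{N,n}$ is bounded above. For all $K,m$ and $\varepsilon>0$ there are then $k,S$ such that
\[
e^{\varphi_{M,m}}\le\varepsilon e^{\varphi_{N,n}}+Se^{\varphi_{K,k}}
\]
outside a compact set, and hence everywhere if we enlarge $S$. A continuous function bounded by the left side can be split in proportion to the two terms on the right. Thus the spectrum defining $AC(G)$ satisfies \Ptwo.

Let $f_N\in X_N$ be given. By \ref{known}.(2) there are continuous functions $u_N$ and $\alpha_N\in\Psi_N$ with $|u_N|\le e^{\alpha_N}$ and $f_N=u_{N+1}-u_N$. Let $k_i$ be a standard radial mollifier with radius $\rho(z_i)/4$, and put
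\[
Ru:=\sum_i\eta_i\cdot(u*k_i).
\]
The operator $R$ fixes holomorphic functions. Moreover $Ru_N$ is smooth, and both $|Ru_N|$ and $|\db Ru_N|$ are at most $e^{\alpha_N^\sharp}$. Since $f_N=Ru_{N+1}-Ru_N$, the form $\omega=\db Ru_N$ is independent of $N$. Its coefficients lie in $AC(G)$ by \eqref{shift}.

Choose $v$ for $\omega$ as in (D). The functions $h_N=Ru_N-v$ are holomorphic and satisfy $f_N=h_{N+1}-h_N$. By \eqref{shift} we have $h_{N+1}\in X_N$, and so $h_N=h_{N+1}-f_N\in X_N$.
\end{proof}

\begin{thm}\label{PLB}
Let $G$ be pseudoconvex, let all $\varphi_{N,n}$ be psh and assume \textup{(T)}. The following are equivalent.
\begin{itemize}
\item[(i)] $\Proj\A H=0$.
\item[(ii)] The decomposition property \Ptwo{} holds.
\item[(iii)] $\A$ satisfies \textup{(wQ)} and \textup{(P)}.
\item[(iv)] $\A$ satisfies \textup{(wQ)}, and \textup{(D)} holds.
\item[(v)] $\A H$ is reduced and $AH(G)$ is ultrabornological.
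\item[(vi)] $\A H$ is reduced and $AH(G)$ is barrelled.
\end{itemize}
\end{thm}
\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(i) are \ref{baire}, \ref{nec}, \ref{dbar} and \ref{suf}. By \ref{known}.(1) we have (i)$\Rightarrow$(v)$\Rightarrow$(vi).

Assume (vi). Every compact subset of a Banach space is compact in the Banach space spanned by some larger absolutely convex compact set. For fixed $N$ we can therefore use \eqref{shift} to choose inductively absolutely convex sets $L_j$, each compact in a step of $X_N$, such that $B_{N+1,j}\cup L_{j-1}$ is compact in the Banach space $[L_j]$ spanned by $L_j$. Here $L_0=\{0\}$. Then $Z_N=\ind_j[L_j]$ is an LS-space, and $X_{N+1}\subseteq Z_N\subseteq X_N$ with continuous inclusions. The spectrum $(Z_N)$ is reduced and equivalent to $\A H$, so \ref{known}.(3) gives (i).
\end{proof}

In the \emph{balanced setting} of \cite{Weg}, the domain is balanced, the weights are invariant under $z\mapsto e^{it}z$, and all the spaces contain the polynomials. The Ces\`aro means of the Taylor series of $f\in B_{N,n}$ are then polynomials in $B_{N,n}$ which converge to $f$ in co \cite[1.2]{BBG}. By \eqref{shift} the spectrum is reduced. In this setting, therefore, each of (i)--(iv) is equivalent to the barrelledness of $AH(G)$.

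\section{Projective description of weighted LF-spaces}

Let $\overline V$ consist of all upper semicontinuous $\bar v\ge0$ such that for each $n$ there are $N,C$ with $\bar v\le Ca_{N,n}$. The \emph{projective hull} $H\overline V(G)$ is the space of all $f\in H(G)$ for which the seminorms $\sup_G\bar v|f|$, $\bar v\in\overline V$, are finite. It is complete for these seminorms and contains $\V H(G)$ continuously. It suffices to use the weights $\bar v=\exp(-\sup_n\theta_n)$ with $\theta_n\in\Phi_n$.

More generally, we say that the topology of $\V H(G)$ is \emph{given by weighted sup-seminorms} if it has a basis of 0-neighborhoods of the form $\V H(G)\cap B(w)$, with arbitrary functions $w\colon G\to\,]-\infty,\infty]$. This is the topological requirement in the definition of analytically uniform spaces.

We regard the index $n$ as part of the data of $\gamma\in\Phi_n$, and put
\[
U(\gamma):=E_n\cap B(\gamma),\qquad\hat\gamma:=\sup_{f\in U(\gamma)}\log|f|\le\gamma.
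\]
These sets $U(\gamma)$ form a basis of 0-neighborhoods in $E_n$. A pointwise criterion can only be expected if the weights reflect the actual growth of the functions in the space. We therefore assume the following analogue of essentiality:
\[
\text{(E)}\qquad\forall n\ \exists m\ \forall\gamma\in\Phi_m\ \exists\alpha\in\Phi_n\colon\quad\alpha\le\hat\gamma.
\]
If the $\varphi_{N,n}$ are psh and \TL{} holds, then (E) is automatic in the balanced setting: take Ces\`aro means of the functions from \ref{peak}. For other examples see Section 7.

\begin{thm}\label{LF}
Let $G$ be pseudoconvex and assume \TL{} and \textup{(E)}. The following are equivalent.
\begin{itemize}
\item[(i)] $\V H(G)=H\overline V(G)$ algebraically and topologically.
\item[(ii)] $\V H(G)$ is regular and its topology is given by weighted sup-seminorms.
\item[(iii)] $\A$ satisfies \wQL, that is, $\V C(G)$ is complete.
\end{itemize}
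\end{thm}
\begin{proof}
Finitely many members of $\bigcup_{m\ge n}\Phi_m$ always have a common minorant in $\Phi_n$; we use this without comment. The three statements are unchanged if we pass to a subsequence in $n$. By \TL{} and (E) we may thus assume:
\begin{equation}\label{sat}
\text{for each }\gamma\in\Phi_{n+1}\text{ there is }\alpha\in\Phi_n\text{ with }\alpha^\sharp<\hat\gamma.
\end{equation}
This property persists for further subsequences. It implies that, for finitely many $h_i\in E_n$ and $\psi=\log\max_i|h_i|$,
\begin{equation}\label{fin}
\psi^\sharp-\gamma\text{ is bounded above for every }\gamma\in\Phi_{n+1}.
\end{equation}

(i)$\Rightarrow$(ii) holds because complete LF-spaces are regular.

\smallskip
(ii)$\Rightarrow$(iii). A null sequence in $\V H(G)$ is bounded in some $E_n$ and tends to zero in co. By \eqref{sat} it tends to zero in $E_{n+1}$. So $\V H(G)$ is sequentially retractive, and by Wengenroth's theorem \cite[6.4]{W} it is acyclic. This means that the map
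\[
(x_n)_n\mapsto(x_1+\dots+x_n)_n
\]
is continuous from the subspace $\{\sum_n x_n=0\}$ of $\bigoplus_nE_n$ to $\bigoplus_nE_n$.

We claim that for all $\gamma_n\in\Phi_{n+1}$, $n\in\mathbb N$, there are $\theta_n\in\Phi_n$ with
\begin{equation}\label{claim}
\min(\theta_j,\theta_k)\le\gamma_n\qquad\text{whenever }j<n\le k.
\end{equation}
Choose $\beta_n\in\Phi_n$ with $\beta_n^\sharp\le\gamma_n$. By acyclicity there are $\lambda_n\in\Phi_n$ such that, for finitely supported sequences $(x_n)$ with sum zero,
\begin{equation}\label{acy}
x_n\in2U(\lambda_n)\text{ for all }n\quad\Longrightarrow\quad x_1+\dots+x_n\in U(\beta_n)\text{ for all }n.
\end{equation}
Choose $\mu_n\in\Phi_n$ with $\mu_n^\sharp\le\lambda_{n+1}$. The set $W$ of finite sums $\sum_ny_n$ with $y_n\in U(\mu_n)$ is a 0-neighborhood in $\V H(G)$. By (ii) it contains a 0-neighborhood $\V H(G)\cap B(w)$. For each $n$ the latter contains $U(\kappa)$ for some $\kappa\in\Phi_{n+1}$, and then $\hat\kappa\le w$. Using \eqref{sat} three times, we find $\tau_n,\sigma_n,\theta_n\in\Phi_n$ with
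\[
\tau_n^\sharp\le w,\qquad\sigma_n^\sharp<\hat\tau_{n+1},\qquad\sigma_n\le\lambda_n,\qquad\theta_n<\hat\sigma_{n+1}.
\]

Fix $j<k$ and $z\in G$, and put $t=\min(\theta_j(z),\theta_k(z))$. There are $f_1\in U(\sigma_{j+1})$ and $f_2\in U(\sigma_{k+1})$ with $f_1(z)=f_2(z)=e^t$. Let $f=f_1-f_2$. By \eqref{geo},
\[
\sup_{D'(z)}|f|<\exp\max\big(\hat\tau_{j+2}(\zeta),\hat\tau_{k+2}(\zeta)\big)\qquad\text{for }\zeta\in D'(z).
\]
By compactness there are finitely many $h_i\in U(\tau_{j+2})\cup U(\tau_{k+2})$ with $\max_i|h_i|\ge\sup_{D'(z)}|f|$ on $D'(z)$. The psh function
\[
\psi=\log\max\big(|f|,\max_i|h_i|\big)
\]
is at most $\max(\tau_{j+2},\tau_{k+2})$, so $\psi^\sharp\le w$. Together with \eqref{fin} this gives $B(\psi^\sharp)\subseteq E_{k+3}\cap B(w)\subseteq W$. Hence \ref{div}, applied with $\gamma=\psi$, yields a finite sum
\[
\rho(z)^{2d}(f_1-f_2)=\sum_n\sum_{l=1}^d(\zeta_l-z_l)y_{l,n},\qquad y_{l,n}\in U(\mu_n).
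\]
Put $v_1=0$ and $v_{n+1}=\rho(z)\sum_l(\zeta_l-z_l)y_{l,n}$. All $v_n$ vanish at $z$. Since $|v_{n+1}|\le d\,e^p\max_l|y_{l,n}|$, we get $v_n\in U(\lambda_n)$ from \eqref{fin} and the choice of the $\mu_n$. With Kronecker's $\delta$, the functions
\[
x_n:=\rho(z)^{2d+1}(\delta_{n,j+1}f_1-\delta_{n,k+1}f_2)-v_n
\]
belong to $2U(\lambda_n)$ and have sum zero. For $j<n\le k$, the value of $x_1+\dots+x_n$ at $z$ is $\rho(z)^{2d+1}e^t$. Now \eqref{acy} gives
\[
t\le\beta_n(z)+(2d+1)p(z)\le\gamma_n(z),
\]
which proves \eqref{claim}.

Suppose that \wQL{} fails at the index $j$. Then for each $n$ there are $k(n)$ and $M(n)$ such that
\begin{equation}\label{unb}
\min(\varphi_{n,j},\varphi_{K,k(n)})-\varphi_{M(n),n+1}\quad\text{is unbounded above for every }K.
\end{equation}
Apply the claim to $\gamma_n=\varphi_{M(n),n+1}$. Write $\theta_j=\varphi_{N,j}+\text{const}$, take $n>\max(j,N)$ and $k=\max(n,k(n))$, and write $\theta_k=\varphi_{K,k}+\text{const}$. Since $\varphi_{n,j}\le\varphi_{N,j}$ and $\varphi_{K,k(n)}\le\varphi_{K,k}$, the estimate \eqref{claim} contradicts \eqref{unb}.

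\smallskip
(iii)$\Rightarrow$(i). Given $n$, take $m,N$ from \wQL{} and put $\alpha_n=\varphi_{N,n}$. Let $k$ and $\gamma\in\Phi_{m+1}$ be given. Since $\gamma-p$ has a minorant in $\Phi_m$, there is $\beta\in\Phi_k$ with $\min(\alpha_n,\beta)\le\gamma$ outside a compact set. After subtracting a constant from $\beta$, this holds everywhere. Passing to a subsequence, we may therefore assume that $\alpha_n\in\Phi_n$ satisfies
\begin{equation}\label{Q}
\forall k\ \forall\gamma\in\Phi_{n+1}\ \exists\beta\in\Phi_k\colon\quad\min(\alpha_n,\beta)\le\gamma.
\end{equation}

The algebraic equality does not use holomorphy, cf.~\cite{BB94}. Let $f\in H\overline V(G)$. We assert that $\log|f|\le\max_{j\le J}\alpha_j+J$ for some $J$. Otherwise pick, for each $J$, a point $z_J$ where this fails. Choose $t_j\ge0$ such that $\theta_j=\alpha_j-t_j$ satisfies $\theta_j(z_J)\le\log|f(z_J)|-J$ for $J<j$. Then $\log|f(z_J)|\ge\sup_j\theta_j(z_J)+J$ for all $J$, which contradicts $f\in H\overline V(G)$.

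Fix such a $J$ and let $\gamma\in\Phi_{J+1}$. By \eqref{Q} there are $\beta_k\in\Phi_k$ with $\min(\alpha_j,\beta_k)\le\gamma$ for all $j\le J$ and all $k$. Since also $\log|f|\le\sup_k\beta_k+C$ for some $C$, we obtain $\log|f|\le\gamma+\max(J,C)$. Thus $f\in E_{J+1}$.

For the topological equality, let $W$ be an absolutely convex 0-neighborhood in $\V H(G)$. We choose successively the following sequences.
\begin{itemize}
\item $\gamma_n\in\Phi_{n+4}$ with $3U(\gamma_n)\subseteq2^{-n}W$.
\item $\lambda_n\in\Phi_{n+3}$ with $\lambda_n^\sharp\le\min(\gamma_n,\gamma_{n+1})$.
\item $\kappa_n\in\Phi_{n+2}$ with $\kappa_n<\hat\lambda_n$.
\item $\beta_n\in\Phi_{n+1}$ with $\beta_n\le\min(\alpha_{n+1},\kappa_n)$, such that $\min(\beta_j,\beta_k)\le\kappa_n$ whenever $j\le n<k$. This is possible by \eqref{Q}, because $\beta_j\le\alpha_{j+1}$ and only finitely many pairs $(j,n)$ occur for each $k$.
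\item $\theta_n\in\Phi_n$ with $\theta_n^\sharp\le\beta_n$, and with $\theta_n\le-n$ on $\{p\le n\}$.
\end{itemize}
It suffices to show that every $f\in\V H(G)\cap B(\sup_n\theta_n)$ lies in $W$.

Let $f\in E_k$. By \eqref{sat}, for each $J>k$ we have $|f|\le e^{\theta_J}$ outside a compact set. On a compact set, $\sup_n\theta_n$ is a finite maximum. So we can fix $J>k$ with $|f|\le\max_{n\le J}e^{\theta_n}$ on all of $G$. For each $i$ choose $\nu(i)\le J$ with
\[
\sup_{D'(z_i)}\log|f|\le\sup_{D'(z_i)}\theta_{\nu(i)},
\]
taking $\nu(i)=J$ for all but finitely many $i$. By \eqref{geo},
\begin{equation}\label{loc}
\log|f|+p+c\le\beta_{\nu(i)}\qquad\text{on }D'(z_i).
\end{equation}
Put $\chi_n=\sum_{\nu(i)\le n}\eta_i$. Then $\chi_0=0$, $\chi_J=1$, and $\chi_n$ has compact support for $n<J$.

Let $1\le n<J$. A point where $\db\chi_n\ne0$ lies in $D'(z_i)\cap D'(z_{i'})$ for some $i,i'$ with $\nu(i)\le n<\nu(i')$. Hence \eqref{loc} gives $|f\db\chi_n|\le e^{\kappa_n}$. By compactness there are finitely many $h\in U(\lambda_n)$ such that $\psi_n=\log\max|h|$ is at least $\kappa_n$ on $\operatorname{supp}\chi_n$. By \ref{dbar} there is $u_n$ with $\db u_n=f\db\chi_n$ and $|u_n|\le e^{\psi_n^\sharp}$.

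With $u_0=u_J=0$, the functions
\[
f_n:=(\chi_n-\chi_{n-1})f-u_n+u_{n-1},\qquad1\le n\le J,
\]
are holomorphic and have sum $f$. Each of the three terms is bounded by $e^{\gamma_n}$. Each is also $O(e^\gamma)$ for every $\gamma\in\Phi_{n+4}$. For $u_n$ and $u_{n-1}$ this follows from \eqref{fin}. The first term has compact support if $n<J$, and is bounded by $|f|$ if $n=J$. Thus $f_n\in3U(\gamma_n)$, and $f\in W$.
\end{proof}

The theorem is false for arbitrary weights. For LB-spaces \wQL{} holds trivially, yet projective description can fail, as Bonet, Taskinen \cite{BT} showed.

\section{Interchangeability of projective and inductive limit}

The inclusion $\V H(G)\subseteq AH(G)$ is always continuous. The criterion for equality involves neither associated weights nor condition (P).

\begin{thm}\label{inter}
Let $G$ be pseudoconvex, let all $\varphi_{N,n}$ be psh, and assume \textup{(T)} and \TL. Assume also that \textup{(E)} holds and that $\A H$ is reduced; both are automatic in the balanced setting. Then $AH(G)=\V H(G)$ algebraically and topologically if and only if $\A$ satisfies \textup{(B)} and \textup{(wQ)}.
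\end{thm}
\begin{proof}
``$\Rightarrow$'' The space $AH(G)$ is ultrabornological, so \ref{PLB} gives (wQ) and \Ptwo. The space $\V H(G)$ is complete, hence regular. Suppose that (B) fails for $(n(N))_N$. Then for each $m$ there are $M(m)$ and points $z_{m,L}$, $L\ge m$, with
\[
\min_{N\le L}\varphi_{N,n(N)}(z_{m,L})\ge\varphi_{M(m),m}(z_{m,L})+L.
\]
Choose $t_N\ge0$ so large that $\varphi_{N,n(N)}+t_N\ge\varphi_{M(m),m}+L$ at $z_{m,L}$ for the finitely many pairs $m\le L<N$. The admissible function $u=\inf_N(\varphi_{N,n(N)}+t_N)$ then has the property that $u-\varphi_{M(m),m}$ is unbounded above for every $m$.

On the other hand, the family $(F_z)$ given by \ref{nec} is bounded in $AH(G)$, hence in some $E_n$. Therefore $u-(2d+1)p-\varphi_{N,n}$ is bounded above for every $N$. By \TL{} there is $m$ such that $u-\varphi_{M,m}$ is bounded above for every $M$, a contradiction.

``$\Leftarrow$'' Let $u$ be admissible. By (B) there is $n$ such that $u-\alpha$ is bounded above for all $\alpha\in\Phi_n$. In particular the two spaces agree as sets.

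We verify (P). By \TL{} and (E) there is $m$ such that for each $M$ some $\alpha_M\in\Phi_n$ satisfies $\alpha_M+p<\hat\varphi_{M,m}$. Choose $t_M\nearrow\infty$ with $u\le\alpha_M+t_M$. By compactness there are finite sets $\mathcal F_M\subseteq U(\varphi_{M,m})$ with
\[
\max_{f\in\mathcal F_M}\log|f|\ge\alpha_M+p\ge u\qquad\text{on }\{t_M\le p\le t_{M+1}\}.
\]
Taking suitable multiples, we also find a finite set $\mathcal F_0\subseteq E_m$ with $\max_{f\in\mathcal F_0}\log|f|\ge u$ on $\{p\le t_1\}$. The union $\mathcal F$ of all these sets is bounded in $E_m$, since each $B_{M,m}$ contains all but finitely many of its members. Hence $\log\sup_{f\in\mathcal F}|f|$ is an admissible psh majorant of $u$.

By \ref{PLB}, $AH(G)$ is ultrabornological. De Wilde's open mapping theorem now shows that the continuous bijection $\V H(G)\to AH(G)$ is open.
\end{proof}

\section{Examples}

\begin{exa}\label{ex1}
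Let $G=\C^d$ and $\rho=1/(2+2|z|)$. Let $q\ge0$ be continuous and psh, with $q(\zeta)\le Aq(z)+A$ for $|\zeta-z|\le1$. Let $r(z)=\omega(|z|)$, where $\omega\ge0$ is continuous and increasing, $\omega(e^t)$ is convex, $\omega(2t)=O(\omega(t))$ and $\log t=o(\omega(t))$. Put
\[
\varphi_{N,n}=nq+r/N.
\]
Then \emph{$\V H(\C^d)$ equals its projective hull if and only if $q=o(r)$ or $r=O(q)$ at infinity}. In these two cases it is a Fr\'echet space or an LB-space, respectively.

Indeed, (T) and \TL{} are immediate. By \ref{peak}, for each $n$ there are $m,C$ and functions $f_z$ with $f_z(z)=e^{nq(z)}$ and $|f_z|\le C(1+|\zeta|)^Ce^{mq}$. By \ref{peak} and Ces\`aro means, for each $N$ there are $M,C$ and polynomials $P_z$ with $|P_z|\le e^{r/(2N)}$ and $|P_z(z)|\ge C^{-1}e^{r(z)/M}$. The products $f_zP_z\in E_m$ give (E).

In the two cases above, \wQL{} is clear. Otherwise $\liminf q/r=0<\limsup q/r$ at infinity. Since complements of balls are connected, the set $\{q=tr\}$ is then unbounded for all small $t>0$. Given $m,N$, choose such a $t\le1/(4mN)$, and take $k\ge1/t$ and $M=4N$. On this set we have $\min(\varphi_{N,1},\varphi_{K,k})\ge r/N$ for every $K$, whereas $\varphi_{M,m}\le r/(2N)$. So \wQL{} fails.

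For $q=|\operatorname{Im}z|$ we obtain the Fourier--Laplace transforms of the duals of the real analytic functions ($\omega(t)=t$) and of the Roumieu classes on $\mathbb R^d$. These LF-spaces are known to be complete. Thus \ref{LF} contains the theorems of Ehrenpreis \cite{E60} and Bonet, Meise \cite{BM01,BM04} that their topologies are not given by weighted sup-seminorms.
\end{exa}

\begin{exa}\label{ex2}
Let $z=x+iy\in\C$, $0<a<1$ and $\varphi_{N,n}=n|y|+|z|^a/N$. We show that \emph{$\A H$ is reduced and $\A$ satisfies \textup{(Q)}, but $AH(\C)$ is not barrelled}. Thus (P) cannot be omitted from \ref{PLB}, and the sufficiency of (Q) in \cite[4.1]{Weg} does not extend to general weights.

We have $\varphi_{2N,m}\le\max(\varphi_{N,1},\varphi_{K,2m})$. This gives (wQ), and hence (Q) as in the proof of \ref{suf}. Next take $a<b<1$ and an entire function $g$ with $g(0)=1$ and $|g(z)|\le Ce^{|y|-|z|^b}$, for instance the Fourier transform of a suitable Gevrey test function. If $f\in B_{M,m}$, the functions $f(z)g(\varepsilon z)$, $0<\varepsilon\le1$, lie in $AH(\C)\cap CB_{M,m+1}$. As $\varepsilon\to0$ they tend to $f$ in co, hence in $X_N$ for $N<M$. So the spectrum is reduced.

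Suppose that the admissible function $u=\inf_N(N^2|y|+|z|^a/N)$ has an admissible subharmonic majorant $\psi$. Then $\psi\le n|y|+|z|^a+C$ for some $n$, and $\psi(x)\le|x|^a/N+C_N$ for all $N$ and real $x$. The Phragm\'en--Lindel\"of theorem gives
\[
\psi(z)\le ny+\frac{\operatorname{Re}(-iz)^a}{N\cos(a\pi/2)}+C_N\qquad\text{for }y>0\text{ and all }N.
\]
On the curve $y=t|z|^a$ we have $u\ge t^{1/3}|z|^a$. Letting $|z|\to\infty$ and then $N\to\infty$, we get $t^{1/3}\le nt$ for all $t>0$, which is false. So (P) fails, and \ref{PLB} applies.
\end{exa}

\begin{exa}
Let $G$ be bounded and convex, with boundary distance $\delta$, and let $\varphi_{N,n}=g_{N,n}(\delta)$. Assume that each $g=g_{N,n}$ is non-increasing on $]0,\infty[$ and that $g(t/2)-g(t)$ is bounded. Since $\delta$ is concave, the function
\[
g^*(z):=1+\sup_{s>0}\big(g(s)-\delta(z)/s\big)
\]
is convex. It satisfies $g(\delta)\le g^*\le g(\delta)+C_g$, so we may replace $\varphi_{N,n}$ by the psh function $g_{N,n}^*$. The same construction, applied to $\inf_N(g_{N,n(N)}+t_N)$, proves (P). Hence, under (T), we have $\Proj\A H=0$ if and only if (wQ) holds. This explains why no condition like (P) appears for the normal weights on the disc considered in \cite[Sections 6 and 7]{Weg}.
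\end{exa}

\begin{exa}
Let $Q_1\subseteq Q_2\subseteq\cdots$ be any nonempty compact convex sets in $\C^d$, with support functions $H_n$. Put $\varphi_{N,n}=H_n+|z|/N$ and $H=\sup_nH_n$. Condition \TL{} is clear, and (E) follows by multiplying exponentials with the polynomials of \ref{ex1}. By homogeneity, \ref{LF} shows that projective description holds if and only if
\[
\forall n\ \exists m,\ \varepsilon>0\colon\quad H_m\ge\min(H,H_n+\varepsilon)\ \text{ on the unit sphere.}
\]
For compact exhaustions of locally closed convex sets, these are the spaces studied in \cite{BMM03,BMM05}.
\end{exa}

\end{document}
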